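\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\refname}{REFERENCES}

\begin{document}

\title{Shadow size in the direction of rotation for non-local and other
Newman--Janis black holes: the exact range of spin independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zakharov (arXiv:2410.11898) noted that two properties of the Kerr shadow had been
used without proof for the rotating ``quantum'' black hole of Alexeyev et al.:
circular photon orbits give the shadow edge, and for an equatorial observer the
shadow size in the direction of rotation does not depend on spin. He asked for
which values of the model parameters $\alpha,\beta$ the second property is true.
We answer this question completely. Both properties hold for all $\alpha,\beta$ if
$a\le M$, and for all black hole spins if $\beta\ge0$. For $\beta<0$ the size is
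constant up to an explicit critical spin and strictly decreases above it. We also
prove a general law, valid for every separable Newman--Janis black hole, every
inclination and every separable plasma that thins out at infinity. At a fixed
line-of-sight component of the spin, the size never increases with the transverse
component, and it is constant on an explicitly given initial interval.
\end{abstract}

Forty years ago it was established that in the Kerr metric the constants of motion
of circular photon orbits separate capture from scattering \cite{Z86}. These orbits
have constant radial coordinate, and below we call them spherical. Their constants
of motion therefore give the edge of the dark spot considered by Bardeen
\cite{Bardeen}. For a distant equatorial observer the size of this spot in the
direction of rotation, that is, along the projected spin axis, equals $6\sqrt3M$ at
any spin \cite{Z05} (see also \cite{GPL}). Alexeyev et al.\ \cite{A24} applied the
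Newman--Janis algorithm to a black hole with non-local corrections, described by two
parameters $\alpha$ and $\beta$, and saw the same behavior in four numerical
examples. The comment \cite{Z24} pointed out that neither Kerr property had been
proved for this metric, and that the range of $\alpha,\beta$ in which the size is
independent of spin was unknown.

The parametric curve of spherical orbits is known for general Newman--Janis metrics
\cite{Tsukamoto,Shaikh,Lima}. Shadows of Kerr--Newman black holes and of some of
their generalizations were discussed in \cite{FengLu,Z25}. The parametric curve
alone does not settle the question, since some spherical orbits, even unstable ones,
may lie off the shadow edge \cite{CHR}. This happens for the Konoplya--Zhidenko
metric \cite{KZ}, whose shadow can have cusps at $a>M$ \cite{WCJ,Wei}, and which is
the case $\alpha=-\beta$ of the model considered below. For this reason we work with
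the capture region itself. Statement 1 is an elementary description of this region.
Statement 2 is the general law for the shadow size. Statements 3 and 4 answer the
question of \cite{Z24}.

Let us recall the equations of motion. In geometric units the separable
Newman--Janis metrics \cite{Shaikh,Lima,A24} have the form
\begin{equation}\label{metric}
\varrho^2g^{\mu\nu}p_\mu p_\nu=\Delta p_r^2+p_\theta^2
-\frac{[(\omega+a^2)E-aL]^2}{\Delta}+\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta},
\qquad \Delta=F+a^2 .
\end{equation}
Here $E=-p_t$, $L=p_\phi$, $\varrho^2>0$, and we take $a\ge0$. The functions $F(r)$
and $\omega(r)$ are smooth for $r>0$ and do not depend on $a$. The ratios $F/r^2$,
$\omega/r^2$ and $\varrho^2/r^2$ tend to 1 at infinity.

We call a spin \emph{admissible} if $\Delta$ has a largest positive zero $r_+$ and
$\omega>0$ for $r\ge r_+$. This says that there is a horizon and that the metric
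does not degenerate outside it, as it would on the equator at a zero of $\omega$.
Only admissible spins are considered. If $a$ is admissible, so is every smaller
spin, and the smaller spin has a larger $r_+$.

We also allow a cold plasma whose frequency satisfies the separability condition
$\varrho^2\omega_{\rm pl}^2=f_1(r)+f_2(\theta)$ of Perlick and Tsupko \cite{PT}.
For a distant observer at inclination $\theta_0$ put
$\Pi(r)=[f_1(r)+f_2(\theta_0)]/E^2\ge0$. We assume that $\Pi$ is smooth and that
$\Pi=o(r^2)$ at infinity. In vacuum $\Pi=0$. Introduce
\[
a_\parallel=a\cos\theta_0,\qquad q=a\sin\theta_0,\qquad
w=\omega+a_\parallel^2,\qquad U=F+a_\parallel^2 ,
\]
so that $\Delta=U+q^2$. As screen coordinates we use $x=q-L/(E\sin\theta_0)$ and
$y=p_\theta(\theta_0)/E$. These are Bardeen's coordinates with a horizontal shift of
the origin. Separating variables in $g^{\mu\nu}p_\mu p_\nu=-\omega_{\rm pl}^2$ gives
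\begin{equation}\label{R}
\Delta^2p_r^2/E^2=R(r)=(w+qx)^2-\Delta B,\qquad B=x^2+y^2+\Pi .
\end{equation}
Define
\begin{equation}\label{Psi}
\Psi(r)=w+qx-\sqrt{\Delta B},\qquad
S=\{(x,y):\ \Psi(r)\ge0\ \text{for all } r\ge r_+\}.
\end{equation}

We have $R=\Psi\,(w+qx+\sqrt{\Delta B})$, and the second factor is not smaller than
the first. Hence the first zero of $R$ met by an incoming photon is a zero of $\Psi$.
At a zero of $\Psi$ we have $B>0$, since $B=0$ gives $x=0$ and $\Psi=w>0$. So at a
zero of $\Psi$ with $r>r_+$ the second factor is positive, and $\Psi$ and $R$ vanish
to the same order. The photon is scattered if the largest such zero is simple. By a
spherical orbit we mean a multiple zero of $\Psi$ at $r>r_+$.

\medskip\noindent
\textbf{Statement 1.} \emph{The set $S$ is compact, convex and symmetric under
$y\to-y$. Photons at its interior points are captured, and photons outside it are
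not, so $S$ is the shadow. Every point of its edge corresponds to a spherical orbit,
except possibly for points of the line $w(r_+)+qx=0$ when the horizon is degenerate.}

\medskip
Indeed, $\Psi$ is concave in $(x,y)$ and even in $y$. One radius with $U>0$ already
bounds $S$, because there $\sqrt\Delta>q$. Outside $S$ the function $\Psi$ has a zero
at some $r>r_+$, and the photon does not reach the horizon.

For $r>r_+$ the function $\Psi$ strictly decreases with $|y|$. At $r=r_+$ it either
strictly increases with $x$ or is a positive constant. Therefore $\Psi>0$ for all
$r\ge r_+$ at an interior point of $S$, and the photon is captured. Since
$\Psi/r^2\to1$ locally uniformly in $(x,y)$, the edge consists exactly of the points
with $\min_r\Psi=0$.

A minimum at $r>r_+$ is a multiple zero. A minimum at $r_+$ requires $w(r_+)+qx=0$,
so $x\ne0$. If $\Delta'(r_+)>0$, the term $-\sqrt{\Delta B}$ then makes $\Psi$
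negative just outside the horizon, which is impossible. This proves Statement 1.

\medskip
We now turn to the size $2H$ in the direction of rotation, where $H$ is the maximum
of $y$ on $S$ (we set $H=0$ if a dense plasma makes $S$ empty). We fix $a_\parallel$
and $\Pi$ and regard $H$ as a function of the transverse spin $q$. For an equatorial
observer $a_\parallel=0$ and $q=a$.

Let $r_0$ be the largest zero of $U$, and put
\begin{equation}\label{b}
b^2=\min_{r>r_0}\Bigl(\frac{w^2}{U}-\Pi\Bigr).
\end{equation}
The expression in brackets tends to $+\infty$ at both ends of the interval, so the
minimum is attained at some $r=c$. We assume $b^2>0$, which is automatic in vacuum.
At $q=0$ the set $S$ is the disk of radius $b$. Thus $b$ is the radius of the on-axis
shadow of the black hole with spin $|a_\parallel|$, and for an equatorial observer it
is the radius of the static shadow. Put $s=U(c)/w(c)>0$ and
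\[
N=w^2-U(b^2+\Pi),\qquad Z=\frac{U}{s^2}-\frac{2w}{s}+b^2+\Pi,\qquad
\mu(r)=\max_{r'\ge r}\,[-U(r')] .
\]
None of these quantities depends on $q$.

\medskip\noindent
\textbf{Statement 2.} \emph{For every metric (\ref{metric}) the following is true.}

(a) \emph{$H(q)$ is a non-increasing function, and $H(0)=b$.}

(b) \emph{$H(q)=b$ if and only if $q\le q_*$, where}
\begin{equation}\label{qstar}
q_*^2=\inf_{r:\,Z(r)>0}\ \max\Bigl\{\frac{N(r)}{Z(r)},\ \mu(r)\Bigr\}
\end{equation}
\emph{and the infimum over the empty set is $+\infty$.}

(c) \emph{If $U\le0$ for $r<r_0$, then $H$ strictly decreases for $q>q_*$ as long as
it is positive.}

(d) \emph{In vacuum, at every admissible spin,}
\begin{equation}\label{two}
H^2=\min\frac{\bar w^2}{\bar h^2-q^2}.
\end{equation}
\emph{The minimum is over convex combinations $(\bar w,\bar h)$, with $\bar h>q$, of
two points of the curve $(w(r),\sqrt{\Delta(r)})$, $r\ge r_+$.}

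\medskip
To prove (a), take $0\le q_1<q$ and a point $(x,y)\in S(q)$ with $y>0$. Let
$\tau_1=q_1^2/q^2$. For $\tau_1\le\tau\le1$ and $r\ge r_+(q_1)$ consider
\[
\Psi_\tau=w+\tau qx-\sqrt{\Delta_\tau B_\tau},\qquad
\Delta_\tau=U+\tau q^2,\qquad B_\tau=\tau x^2+y^2+\Pi .
\]
This is the function (\ref{Psi}) for the transverse spin $\sqrt\tau\,q$ at the point
$(\sqrt\tau\,x,y)$. For $\tau>\tau_1$ both $\Delta_\tau$ and $B_\tau$ are positive,
and
\begin{equation}\label{mono}
\frac{\partial\Psi_\tau}{\partial\tau}
=-\frac{\bigl(q\sqrt{B_\tau}-x\sqrt{\Delta_\tau}\bigr)^2}{2\sqrt{\Delta_\tau B_\tau}}\le0 .
\end{equation}
Since $r_+(q_1)\ge r_+(q)$, we get $\Psi_{\tau_1}\ge\Psi_1\ge0$. So
$(\sqrt{\tau_1}\,x,y)\in S(q_1)$, and $H(q_1)\ge H(q)$.

To prove (b), complete the square in $x$ in (\ref{R}). Wherever $U>0$,
\begin{equation}\label{square}
R=\Delta\Bigl(\frac{w^2}{U}-\Pi-y^2\Bigr)-U\Bigl(x-\frac{qw}{U}\Bigr)^2 .
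\end{equation}
At $r=c$ this shows that the only point with $y\ge b$ that can belong to $S$ is
$(q/s,b)$. Denote the function $R$ of this point by $R_*$. Both terms of
(\ref{square}) vanish to second order at $c$, so $R_*$ has a multiple zero there. At
this point $w+qx>0$, so $R_*$ and $\Psi$ have the same sign. Hence
\begin{equation}\label{crit}
H=b\quad\Longleftrightarrow\quad R_*(r)\ge0\ \text{ for all } r>r_+ .
\end{equation}

Substitution in (\ref{R}) gives $R_*=N-q^2Z$. If $N<0$, then $U>0$, and the identity
$UZ+N=(U/s-w)^2$ gives $Z>0$. So $R_*$ can be negative only where $Z>0$, and there it
is negative exactly when $q^2>N/Z$. The condition $r>r_+$ means that $\Delta>0$ on
$[r,\infty)$, that is, $q^2>\mu(r)$. Thus (\ref{crit}) fails exactly when
$q^2>q_*^2$.

To prove (c), suppose that $H(q_1)=H(q)=y>0$ with $q_*<q_1<q$, and take
$(x,y)\in S(q)$. Then $(\sqrt{\tau_1}\,x,y)$ lies on the edge of $S(q_1)$, so
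$\Psi_{\tau_1}(r_1)=0$ at some $r_1\ge r_+(q_1)$. By (\ref{mono}),
$\Psi_\tau(r_1)=0$ on the whole interval of $\tau$, and therefore
$q\sqrt{B_\tau}=x\sqrt{\Delta_\tau}$ at $r_1$. Squaring gives
$x^2U=q^2(y^2+\Pi)>0$, so $r_1>r_0$. The equation $\Psi_\tau(r_1)=0$ now reads
$w=xU/q$. Hence $y^2=w^2/U-\Pi$ at $r_1$, and $y\ge b$. This contradicts (a) and (b).

To prove (d), put $\rho=\sqrt{x^2+y^2}$. Averaging the inequality $\Psi\ge0$ over two
radii gives $\bar h\rho\le\bar w+qx$. Maximizing over $x$, we get
$y^2\le\bar w^2/(\bar h^2-q^2)$. For $q=0$ equality is reached with the single radius
$c$.

Let $q>0$, and let $(x,H)$ be a top point of $S$. Here $H>0$, since the origin is an
interior point. The radii with $\Psi=0$ form a nonempty compact set. The derivative
$\partial_x\Psi=q-x\sqrt\Delta/\rho$ cannot have one strict sign on this set, because
a small change of $x$ would then give an interior point at height $H$. So some convex
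combination of two such radii satisfies $\bar h x=q\rho$ and $\bar w=\bar h\rho-qx$.
Then $x>0$, $\bar w=qH^2/x$ and $\bar h^2-q^2=q^2H^2/x^2$. This gives equality in
(\ref{two}) and completes the proof of Statement 2.

\medskip
Let us apply these results to the non-local model. In \cite{A24} one has
$F=r^2/f_r$, where $f_r$ is the radial coefficient of the static metric, given
through second order in the gravitational constant. Inverting $f_r$ to the same order
and setting $M=1$, as in that paper, we have
\begin{equation}\label{model}
F=r^2-2r+\frac{\beta}{r},\qquad \omega=r^2+\frac{\gamma}{r},\qquad
\gamma=\frac{\alpha+\beta}{2}.
\end{equation}
This form reproduces the radii tabulated in \cite{A24}. For their Examples 1--4 the
minimum of $\omega/\sqrt F$ is $5.193$, $5.228$, $5.259$ and $5.813$. We treat
(\ref{model}) exactly, without assuming that $\alpha$ and $\beta$ are small.

\medskip\noindent
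\textbf{Statement 3.} \emph{In the model (\ref{model}) let $\beta\ge0$ or $a\le1$,
and let the inclination be arbitrary. In vacuum, every photon outside $S$ is
scattered, and every spherical orbit is unstable and lies on the edge of $S$.
Moreover,}
\begin{equation}\label{height}
H=b=\min_{r>r_0}\frac{\omega+a^2\cos^2\theta_0}{\sqrt{F+a^2\cos^2\theta_0}} .
\end{equation}
\emph{In particular, the equatorial size does not depend on spin. If in addition
$\gamma\ge-r_+^3/8$, then $H=b$, with $b$ given by (\ref{b}), also in every plasma
with $\Pi''\le0$.}

\medskip
For the proof put $h=\sqrt\Delta$ and $G=2\Delta\Delta''-\Delta'^2=4h^3h''$. Then
\[
G'=2\Delta\Delta'''=-\frac{12\beta\Delta}{r^4},\qquad
G(r_+)=-\Delta'(r_+)^2\le0,\qquad G(\infty)=4(a^2-1).
\]
If $\beta\ge0$, then $G$ does not increase from its value at the horizon. If
$\beta<0$ and $a\le1$, then $G$ increases to a non-positive limit. In both cases
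$h''\le0$ for $r>r_+$. Also $\omega''=2\omega/r^2>0$ there. Consequently, in vacuum,
\[
\Psi''=\omega''-\sqrt{x^2+y^2}\;h''>0 \qquad (r>r_+).
\]

If such a function is negative somewhere, its largest zero is simple, and the photon
is scattered. If it has a multiple zero, then $\Psi\ge0$ everywhere and $R''>0$ at
the zero, so the orbit is unstable and lies on the edge. The point $(q/s,b)$ has a
multiple zero at $r=c$, which proves (\ref{height}).

In a plasma consider $R_*/\Delta=f^2/h^2-\Pi-q^2/s^2-b^2$, where $f=w+q^2/s\ge\omega$
and $f'=\omega'$. Direct differentiation gives
\[
\frac{h^2}{2}\Bigl(\frac{f^2}{h^2}\Bigr)''
=3\Bigl(\frac{fh'}{h}-\frac{2f'}{3}\Bigr)^2-\frac{f^2h''}{h}+ff''-\frac{f'^2}{3}.
\]
The first two terms on the right are non-negative. For $u=\gamma/r^3\ge-1/8$ the
ratio $r\omega'/\omega=(2-u)/(1+u)$ lies in $(-1,17/7]$, and $(17/7)^2<6$. Hence
$3ff''\ge6\omega^2/r^2>f'^2$. If $\Pi''\le0$, the function $R_*/\Delta$ is therefore
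convex. It has a multiple zero at $c$, so it is non-negative, and (\ref{crit}) gives
$H=b$. This proves Statement 3.

The plasma case includes $\Pi\propto r^n$ with $0\le n\le1$. It covers the Kerr
metric, and also all four examples of \cite{A24} at $a\le1$. Indeed, two of these
examples have $\gamma>0$, and the other two have $\gamma>-1/8$ and $\beta<0$, so that
$r_+>1$.

\medskip
It remains to consider $\beta<0$, when $\Delta\to-\infty$ as $r\to0$ and a horizon
exists at any spin. From now on the observer is equatorial and there is no plasma.
Thus $c$ is the radius of the static photon sphere, $F_c=F(c)$, $\omega_c=\omega(c)$
and $s=F_c/\omega_c$. Put
\[
\lambda=1-2s,\qquad \kappa=\frac{\beta-2s\gamma}{c^2},
\]
\begin{equation}\label{A}
A=s^2\inf_{r>0,\ \lambda r+\kappa>0}\
\frac{(r^2+cr-\gamma/c)^2}{r(\lambda r+\kappa)}-F_c .
\end{equation}
Again the infimum over the empty set is $+\infty$.

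If $-8/27<\beta<0$, then $F$ increases from $-\infty$ to a local maximum, decreases to
a local minimum at $r=e$, and then increases. Here $e\in(2/3,1)$ is the root of
$2e^2(e-1)=\beta$. The outer horizon becomes degenerate at the spin $a_e$ given by
\[
a_e^2=-F(e)=4e-3e^2\in(1,4/3)
\]
(compare \cite{WCJ}). If $\beta\le-8/27$, then $F$ is increasing, and we set $a_e=0$.

\medskip\noindent
\textbf{Statement 4.} \emph{For $\beta<0$ and an admissible spin $a$, the equatorial
size equals its static value $2b$ if and only if}
\begin{equation}\label{astar}
a^2\le a_*^2=\max\{a_e^2,\,A\}.
\end{equation}
\emph{For $a>a_*$ the size strictly decreases with spin and is given by (\ref{two}),
and the spherical orbit $r=c$ lies off the shadow.}

\medskip
We first factor $R_*$. Since $b^2=F_c/s^2$, formula (\ref{R}) at the point $(a/s,b)$
gives
\[
R_*=(\omega-\omega_c)^2-\frac{F_c+a^2}{s^2}\,D,\qquad D=F-2s\omega+F_c .
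\]
We have $D(c)=0$, and the minimum condition in (\ref{b}) gives $D'(c)=0$. So the cubic
$rD$ factors as
\begin{equation}\label{cubic}
\lambda r^3-2r^2+F_cr+\beta-2s\gamma=(r-c)^2(\lambda r+\kappa).
\end{equation}
Also $r(\omega-\omega_c)=(r-c)(r^2+cr-\gamma/c)$. Therefore $r^2R_*=(r-c)^2P(r)$, with
\begin{equation}\label{P}
P(r)=\Bigl(r^2+cr-\frac{\gamma}{c}\Bigr)^2-\frac{F_c+a^2}{s^2}\,r(\lambda r+\kappa).
\end{equation}
By (\ref{crit}), $H=b$ exactly when $P\ge0$ for $r>r_+$. For comparison, the Kerr
metric has $c=3$, $s=1/3$ and $P=r^2(r^2+6r-3a^2)$.

Suppose that $a>a_e$. Then $\Delta$ has a single positive zero and is negative on
$(0,r_+)$, where $R_*\ge0$ by (\ref{R}). So the criterion becomes $P\ge0$ for all
$r>0$, which is the inequality $a^2\le A$.

It is left to show that $H=b$ whenever $0<a\le a_e$. In this range $r_+\ge e>2/3$ and
$a^2<4/3$. Put $g=\gamma/c^3>-1$, $\nu=1/s$, $t=r/c$, and
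$k=a^2/F_c=a^2\nu/[c^2(1+g)]$. Comparing coefficients in (\ref{cubic}), we find
\begin{equation}\label{rel}
\frac4c=3-\frac{5-g}{\nu},\qquad
\frac{2\beta}{c^3}=1-\frac{3(1-g)}{\nu},\qquad
\frac{2\kappa}{c}=1-\frac{3+g}{\nu},
\end{equation}
and hence
\[
\frac{P}{c^4}=(t^2+t-g)^2-(1+k)\,t\,\ell(t),\qquad
\ell(t)=(1+g)\Bigl[(\nu-2)t+\frac{\nu-3-g}{2}\Bigr].
\]
There are three cases.

(i) Let $g\ge0$. Since $\beta<0$, (\ref{rel}) gives $\nu<3(1-g)\le3$. Thus
$k\le3a^2/c^2$, $c\ge3$, and
\[
\ell\le(1+g)[(1-3g)t-2g]\le t-2g(t+1).
\]
Together with $(t^2+t-g)^2\ge t^2(t+1)^2-2gt(t+1)$, this yields
$P/c^4\ge t^2[(t+1)^2-1-k]$.

(ii) Let $g<0$ and $\kappa\le0$. Now (\ref{rel}) gives $\nu\le3+g$. Thus $c\ge3$,
$\ell\le(1+g)^2t$ and $k(1+g)^2\le3a^2/c^2$. This yields
$P/c^4\ge t^2[(t+1)^2-1-3a^2/c^2]$.

In both of these cases
\[
P\ge r^2(r^2+2cr-3a^2)\ge r^2(r^2+6r-3a^2),
\]
and the last expression is positive for $r>2/3$ and $a^2<4/3$.

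(iii) Let $g<0$ and $\kappa>0$. Then $\nu>3+g>2$, so $\lambda>0$. The derivative of
$(t^2+t-g)^2/[t(\lambda t+\kappa/c)]$ has the sign of
\[
2\lambda t\,(t^2+g)+\frac{\kappa}{c}\,(3t^2+t+g).
\]
For $r\ge r_+$, admissibility gives $t^3>|g|$. Since $|g|<1$, it follows that
$t^2>|g|$, and the derivative is positive. So if $P$ is positive at $r_+$, it stays
positive for $r>r_+$. It is positive at $r_+$, because
$R_*(r_+)=[\omega(r_+)+a^2/s]^2>0$.

This proves (\ref{astar}). For $\beta<0$ the cubic $rF$ has one positive zero, and
$F<0$ below it, so Statement 2(c) applies. Finally, for $a>a_*$ the orbit $r=c$ is
seen at height $b>H$. Statement 4 is proved.

\medskip
Statements 3 and 4 cover all values of $\alpha$, $\beta$ and $a$ for which
(\ref{model}) is a black hole. In particular, whenever the outer horizon has an
extremal limit, the size stays constant up to that limit. Let us note three further
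consequences.

First, the critical spin is easy to evaluate. For $\alpha=-\beta=32/5$ we have $c=4$,
$b^2=40$, and
\[
P=r(r-4)^2(r+16)+\tfrac54(96-a^2)\,r(r-2),
\]
so $a_*=4\sqrt6$. For Example 4 of \cite{A24} ($\alpha=4.52$, $\beta=-1.846$) we have
$c\approx3.50$. The infimum in (\ref{A}) is reached at $r\approx2.03$, and
$a_*\approx4.9$.

Second, the bound $a\le M$ in Statement 3 cannot be raised, even for arbitrarily small
corrections. Fix $a>1$, take $\alpha=-\beta=\varepsilon^2$, and let $\varepsilon\to0$.
For $r\ge\varepsilon$ we have $\Delta\ge a^2-1-\varepsilon>0$, so $r_+<\varepsilon$.
The condition $\Psi(3)\ge0$ bounds $\rho=\sqrt{x^2+y^2}$ uniformly in $\varepsilon$.
The condition $\Psi(\varepsilon)\ge0$ reads
\[
\rho\sqrt{a^2-3\varepsilon+\varepsilon^2}\le\varepsilon^2+ax,
\]
so $\rho-x=O(\varepsilon)$. Hence $y^2=(\rho-x)(\rho+x)=O(\varepsilon)$. Thus $H\to0$,
while $b\to3\sqrt3$.

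Third, if $\beta<0$ and $\alpha+\beta\ge0$, every spin is admissible. The size is then
the same for all spins $0\le a<\infty$ if and only if
\begin{equation}\label{all}
8\beta\ge(\alpha-\beta)\bigl(12-\sqrt{\alpha-\beta}\,\bigr).
\end{equation}
For the Konoplya--Zhidenko metric this is $\beta\le-128$.

To derive (\ref{all}), note that here $\kappa<0$. So $A=\infty$ exactly when
$\lambda\le0$, that is, when $2F_c\ge\omega_c$. This means $c\ge r_1$, where $r_1$ is
the only positive root of $r^2(r-4)=\gamma-2\beta$. By the convexity proved in
Statement 3, taken at $a=0$, the point $c$ is the only critical point of $\omega^2/F$
on $r>r_0$. Hence $c\ge r_1$ if and only if $(\omega^2/F)'\le0$ at $r_1$. Since
$2F=\omega$ at $r_1$, this is the inequality $\omega'(r_1)\le F'(r_1)$, or
$r_1\le\sigma$ with $\sigma=\frac12\sqrt{\alpha-\beta}$. The last inequality is
equivalent to $\sigma^2(\sigma-4)\ge\gamma-2\beta=2\sigma^2-\beta$, which is
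(\ref{all}).

In conclusion we indicate the physical scope of these results. They concern rays in
the metric (\ref{metric}), and we do not claim that this metric solves the field
equations of non-local gravity. Surrounding matter and plasma, whose importance was
stressed in \cite{Z24}, are covered by Statements 1 and 2 as far as they can be
described by $F$, $\omega$ and $\Pi$. Non-separable distributions are not covered.
Within the model (\ref{model}), the spin independence seen in \cite{A24} is exact for
$a\le M$, however large the corrections are. At such spins the equatorial size in the
direction of rotation therefore constrains only the static metric.

\end{document}
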